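\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\E{\mathbb E}\def\P{\mathbb P}
\def\cS{\mathcal S}\def\Sine{\mathrm{Sine}}\def\Var{\operatorname{Var}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\title{\bf Convex ordering of circular $\beta$-ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how the fluctuations of the log-gas on the circle depend on the inverse temperature $\beta$. We prove that, for any number of particles, the number of points in an arc and the spacings between $k$-th neighbours decrease in the convex order as $\beta$ increases. The same holds for the $\Sine_\beta$ process, whose number variance is strictly decreasing in $\beta$ on every interval. These facts are instances of an inequality for all translation invariant submodular functions of the counting function, and monotonicity fails for the union of two arcs. More generally, the inequality compares the spectra of two CMV matrices with independent rotation invariant coefficients. We deduce necessary and sufficient conditions for Poisson and for clock statistics, which fill the range left open by a theorem of Killip and Stoiciu. In particular, the circular ensemble has Poisson local statistics if and only if $\beta_n\to0$. The proof propagates a cone of convex functions backward along the Pr\"ufer recursion, as Jourdain and Pag\`es do along Euler schemes.
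\end{abstract}

\section{Introduction}
This paper deals with Dyson's circular $\beta$-ensemble \cite{Dyson}, the law of $n$ angles with density proportional to
\begin{equation}\label{eq:cbe}
\prod_{j<l}|e^{i\theta_j}-e^{i\theta_l}|^\beta ,
\end{equation}
and with its microscopic limit, the $\Sine_\beta$ process of Killip and Stoiciu \cite{KS} and Valk\'o and Vir\'ag \cite{VV09}. This family runs from independent points ($\beta=0$) to a lattice ($\beta=\infty$), and it is commonly described as becoming more rigid when $\beta$ grows. The description is supported by exact formulas at $\beta=1,2,4$, by asymptotics for large gaps \cite{VV10} and overcrowding \cite{HV}, by variance bounds \cite{NV}, and by the Poisson limit of $\Sine_\beta$ as $\beta\to0$ \cite{AD}. At the soft edge, stochastic comparisons between different values of $\beta$ were obtained by Pedreira \cite{Ped} and Baslingker \cite{Bas}. In the bulk the mean number of points does not depend on $\beta$, so the relevant notion is the convex order.

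Our first objective is to prove that rigidity increases with $\beta$ in this sense, for all $n$, all arcs and all pairs of temperatures (Theorem~\ref{thm:beta}). The question is folklore rather than a printed conjecture. We know of no earlier proof, even for the number variance of $\Sine_\beta$ on a fixed interval.

Our second objective concerns the transition between the two extreme regimes. Killip and Nenciu \cite{KN} realized \eqref{eq:cbe} as the spectrum of a CMV matrix with independent rotation invariant coefficients $\alpha_k$. For general coefficients of this kind, Killip and Stoiciu \cite{KS} obtained clock statistics when $\E|\alpha_k|^2=o(1/k)$, and $\Sine_\beta$ when $\E|\alpha_k|^2$ is close to $2/(\beta k)$. They obtained Poisson statistics when $\E|\alpha_k|^2\ge k^{\varepsilon-1}$, after work of Stoiciu \cite{Sto} on identically distributed coefficients. The last two statements require further moment conditions, and coefficients such as $\E|\alpha_k|^2=(\log k)/k$ are not covered. Theorem~\ref{thm:crit} characterizes the Poisson and clock regimes for arbitrary triangular arrays, with no further assumption.

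The method comes from the comparison theory of one-dimensional diffusions \cite{Hajek,EKJS} (see also \cite{BLU}), in the form given to it by Jourdain and Pag\`es \cite{JP}. They show that convex ordering does not require a convex diffusion coefficient. They work with a discrete scheme whose steps are non-decreasing maps, propagate backward a cone of functions defined by the signs of their second derivatives, compare the two schemes one step at a time, and pass to the limit. We treat the Pr\"ufer phases of \cite{KS} as such a scheme. Its noise coefficient is periodic, hence not convex, and all the phases are driven by the same noise. Translation invariant submodular functions replace the directionally convex functions of \cite{JP}. Rotation invariance replaces their Gaussian integration by parts, and subharmonicity gives the one-step comparison.

Section~\ref{sec:order} introduces the ordering and recalls the known results that we use. Section~\ref{sec:main} contains the main statements. Section~\ref{sec:scheme} establishes propagation and comparison for the phase scheme, and Section~\ref{sec:proofs} derives the main results from them. Elementary properties of the ordering are proved in the appendix.

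\paragraph{Notation}
\begin{itemize}
\item $y\vee y'$ and $y\wedge y'$ are the coordinatewise maximum and minimum, and $\mathbf 1=(1,\dots,1)$. A function of one variable acts on a vector coordinate by coordinate.
\item $\{\delta\}$ is the fractional part of $\delta$, and $q(\delta)=\{\delta\}(1-\{\delta\})$.
\item $X\preceq_{st}X'$, $X\preceq_{cvx}X'$ and $X\preceq_{icv}X'$ mean that $\E f(X)\le\E f(X')$ for all $f$ that are respectively non-decreasing, convex, and non-decreasing and convex.
\item All point processes on $\R$ are stationary with intensity one. The counting function $N$ of $\Xi$ is defined by $N(0)=0$ and $N(x')-N(x)=\Xi((x,x'])$. The number variance is $v(L)=\Var N(L)$.
\end{itemize}

\section{Submodular ordering of point processes}\label{sec:order}

\begin{Definition}
$(a)$ Let $\cS_m$ be the cone of continuous functions $F:\R^m\to\R$ such that, for all $y,y'\in\R^m$ and $c\in\R$,
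\[
F(y+c\mathbf 1)=F(y)\qquad\mbox{and}\qquad F(y\vee y')+F(y\wedge y')\le F(y)+F(y').
\]
$(b)$ For two point processes we write $\Xi\preceq\Xi'$ if $\E F(N(x))\le\E F(N'(x))$ for all $m\ge1$, $x\in\R^m$ and $F\in\cS_m$.
\end{Definition}

The second condition in $(a)$ is submodularity. For a $C^2$ function it means $\partial_{ij}F\le0$ for $i\ne j$ \cite{Top}. The elements of $\cS_m$ are L-convex functions in the sense of Murota \cite{Mur}, and items $(a)$--$(c)$ below belong to that theory. Item $(d)$ is an analogue of Newman's inequality for associated variables \cite{New}.

\begin{Proposition}[Properties of the ordering]\label{prop:basic}
$(a)$ Every $F\in\cS_m$ is convex. In particular $\E F(N(x))$ is well defined in $(-\infty,+\infty]$.

\noindent$(b)$ Every $F\in\cS_m$ is the non-decreasing limit of a sequence of Lipschitz elements of $\cS_m$.

\noindent$(c)$ If $f$ is convex, then $y\mapsto f(y_2-y_1)$ belongs to $\cS_2$. If $f$ is convex and non-decreasing and $x\in\R^m$, then $y\mapsto f\big(\max_i(y_i-x_i)-\min_i(y_i-x_i)\big)$ belongs to $\cS_m$.

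\noindent$(d)$ If $\Xi\preceq\Xi'$ have finite number variances $v,v'$, then for $x,t\in\R^m$ with $\sum_jt_j=0$,
\begin{equation}\label{eq:newman}
\big|\E e^{it\cdot N(x)}-\E e^{it\cdot N'(x)}\big|\le\frac12\sum_{j<l}|t_jt_l|\,(v'-v)(|x_j-x_l|).
\end{equation}
\end{Proposition}

Since $N(0)=0$ may be included among the coordinates, the constraint on $t$ in $(d)$ is no restriction.

We now describe the models. For $0\le\beta<\infty$ and angles distributed according to \eqref{eq:cbe}, set
\[
\Xi_{n,\beta}=\Big\{\frac{n\theta_j}{2\pi}+nl:\ 1\le j\le n,\ l\in\Z\Big\}.
\]
Let $\Xi_{n,\infty}$ be the \emph{clock process} $\Z+U$, with $U$ uniform on $[0,1)$.

Call $\alpha=(\alpha_0,\dots,\alpha_{n-1})$ \emph{admissible} if its entries are independent complex random variables with rotation invariant laws, $|\alpha_k|<1$ for $k\le n-2$, and $|\alpha_{n-1}|=1$. The Szeg\H{o} recursion is
\begin{equation}\label{eq:szego}
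\Phi_0=\Phi_0^*=1,\qquad \Phi_{k+1}=z\Phi_k-\bar\alpha_k\Phi_k^*,\qquad \Phi_{k+1}^*=\Phi_k^*-\alpha_kz\Phi_k .
\end{equation}
The polynomial $\Phi_n$ is the characteristic polynomial of the CMV matrix with coefficients $\alpha$, and it has $n$ simple zeros on the unit circle. We set
\[
\Xi(\alpha)=\{x\in\R:\Phi_n(e^{2\pi ix/n})=0\}.
\]

\begin{Theorem}[See \cite{KN,KS,Nak,VV17,HV,VV10}]\label{thm:known}
Let $0<\beta<\infty$.

\noindent$(a)$ If $\alpha$ is admissible and, for $k\le n-2$ and $s\in[0,1)$,
\begin{equation}\label{eq:KN}
\P(|\alpha_k|^2>s)=(1-s)^{\beta(n-k-1)/2},
\end{equation}
then $\Xi(\alpha)$ has the law of $\Xi_{n,\beta}$.

\noindent$(b)$ As $n\to\infty$, $\Xi_{n,\beta}$ converges in law to $\Sine_\beta$, a simple stationary point process, normalized here to have intensity one.

\noindent$(c)$ For $\Sine_\beta$ one has $\log\P(N(L)\ge k)\sim-\frac\beta2k^2\log k$ as $k\to\infty$ with $L>0$ fixed, and $\log\P(N(L)=0)\sim-\frac{\beta\pi^2}{16}L^2$ as $L\to\infty$.
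\end{Theorem}

Item $(a)$ is from \cite{KN}. The convergence in $(b)$ is from \cite{KS}, and the limit is identified in \cite{Nak,VV17}. The two estimates in $(c)$ are from \cite{HV} and \cite{VV10}. We use them only for strict inequalities. We let $\Sine_0$ be the Poisson process and $\Sine_\infty$ the clock process, so that the convergence in $(b)$ also holds for $\beta\in\{0,\infty\}$.

\section{Main results}\label{sec:main}

\subsection{Ordering with respect to the temperature}

\begin{Theorem}\label{thm:beta}
For $0\le\beta\le\beta'\le\infty$ and $n\ge1$,
\[
\Xi_{n,\beta'}\preceq\Xi_{n,\beta}\qquad\mbox{and}\qquad\Sine_{\beta'}\preceq\Sine_\beta .
\]
\end{Theorem}

Let $S_k$ be the distance from a typical point to its $k$-th right neighbour, that is, the position of the $k$-th positive point under the Palm measure.

\begin{Corollary}\label{cor:beta}
Let $0\le\beta\le\beta'\le\infty$. In $(a)$ and $(b)$, the superscript refers either to $\Xi_{n,\beta}$ with $n$ fixed or to $\Sine_\beta$.

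\noindent$(a)$ {\em Counts}. For $L>0$, $N^{\beta'}(L)\preceq_{cvx}N^\beta(L)$. In particular the number variance and the gap probability $\P(N^\beta(L)=0)$ are non-increasing in $\beta$.

\noindent$(b)$ {\em Spacings}. For $k\ge1$, $S_k^{\beta'}\preceq_{cvx}S_k^\beta$.

\noindent$(c)$ {\em Energies and discrepancy}. Consider the ensemble \eqref{eq:cbe}. For every convex $w:(0,2\pi)\to\R$, the mean energy $\E\sum_{j\ne l}w\big((\theta_l-\theta_j)\bmod2\pi\big)$ is non-increasing in $\beta$. The discrepancy
\[
\Delta^\beta=\sup_{I\ {\rm arc}}\Big|\#\{j:\theta_j\in I\}-\frac{n|I|}{2\pi}\Big|
\]
satisfies $\Delta^{\beta'}\preceq_{icv}\Delta^\beta$.

\noindent$(d)$ {\em Strict monotonicity}. For $\Sine_\beta$, the number variance on any interval of positive length and the variance of $S_1$ are strictly decreasing in $\beta\in(0,\infty)$.
\end{Corollary}

\noindent{\bf Remarks and comments.}
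$\bullet$ {\em A correlation inequality.} Let $H=-\sum_{j<l}\log|e^{i\theta_j}-e^{i\theta_l}|$. Differentiating in $\beta$ shows that $\operatorname{Cov}_\beta\big(H,F(N(x))\big)\ge0$ for $0<\beta<\infty$ and $F\in\cS_m$.

\smallskip\noindent
$\bullet$ {\em Classical values.} The ensemble with $\beta=2$ is obtained by keeping every other point in the union of two independent ensembles with $\beta=1$ \cite{Dyson,Gun}. With Jensen's inequality, this gives $(a)$ for that pair of values.

\smallskip\noindent
$\bullet$ {\em Relation with diffusions.} After a time change, the stochastic sine equation of \cite{VV09} for one interval reads
\[
dX_s=\lambda e^{-s}ds+4\beta^{-1/2}|\sin(X_s/2)|\,dW_s .
\]
The one-marginal comparison of \cite{JP} applies to it, and this observation is our starting point. It does not cover finite $n$ or several intervals.

\subsection{Failure for a union of two intervals}
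The cone $\cS_m$ cannot be enlarged to all translation invariant convex functions.

\begin{Proposition}\label{prop:two}
Let $n\ge2$, $0<\varepsilon<1/2$ and $A=(0,\varepsilon]\cup(1,1+\varepsilon]$. There exist $0<\beta<\beta'<\infty$ such that $\Var\Xi_{n,\beta}(A)<\Var\Xi_{n,\beta'}(A)$.
\end{Proposition}

\subsection{Ordering and local statistics for random CMV matrices}

\begin{Theorem}\label{thm:cmv}
Let $\alpha,\alpha'$ be admissible sequences of length $n$ such that $|\alpha_k|\preceq_{st}|\alpha'_k|$ for every $k$. Then
\[
\Xi_{n,\infty}\preceq\Xi(\alpha)\preceq\Xi(\alpha')\preceq\Xi_{n,0}.
\]
\end{Theorem}

\begin{Theorem}\label{thm:crit}
For each $n$, let $\alpha^n$ be an admissible sequence of length $n$, and set
\[
s_n(a,b)=\sum_{an\le k<bn}\E|\alpha^n_k|^2 .
\]
$(a)$ $\Xi(\alpha^n)$ converges in law to the Poisson process if and only if $s_n(a,b)\to\infty$ for all $0<a<b<1$.

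\noindent$(b)$ $\Xi(\alpha^n)$ converges in law to the clock process if and only if $s_n(a,b)\to0$ for all $0<a<b<1$.
\end{Theorem}

\begin{Corollary}\label{cor:crit}
$(a)$ If $\alpha^n_k=\alpha_k$ for $k\le n-2$ and $k\,\E|\alpha_k|^2\to\infty$, then the limit is Poisson.

\noindent$(b)$ For $\beta_n\in(0,\infty)$, $\Xi_{n,\beta_n}$ converges to the Poisson process if and only if $\beta_n\to0$, and to the clock process if and only if $\beta_n\to\infty$.
\end{Corollary}

\noindent{\bf Remark.} For $\beta$-ensembles on the line, Benaych-Georges and P\'ech\'e \cite{BGP} prove Poisson statistics when $n\beta_n$ is bounded, and a partial result when $n\beta_n\to\infty$. Item $(b)$ covers the whole range on the circle. Our proofs rely on rotation invariance and do not treat finite ensembles on the line.

\section{Propagation and ordering for the phase scheme}\label{sec:scheme}

\subsection{The scheme}
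Define
\[
h_r(y)=y-\frac1\pi\operatorname{Im}\log(1-re^{2\pi iy})\quad(0\le r<1),\qquad h_1(y)=\lfloor y\rfloor+\frac12 .
\]
For $r<1$ one has $h_r'(y)=(1-r^2)/|1-re^{2\pi iy}|^2>0$. For all $r\in[0,1]$, the map $h_r$ is non-decreasing and right-continuous, $h_r(y+1)=h_r(y)+1$, and $|h_r(y)-y|\le1/2$. Moreover,
\begin{equation}\label{eq:fourier}
h_r(y)-y=\frac1\pi\sum_{j\ge1}\frac{r^j}j\sin(2\pi jy)\qquad(y\notin\Z),
\end{equation}
and $h_r(y)\to h_1(y)$ as $r\uparrow1$ for $y\notin\Z$.

Let $R_k\in[0,1]$ and $U_k$, $0\le k\le n-1$, be independent, with $U_k$ uniform on $[0,1)$ and $R_{n-1}=1$. The \emph{phase scheme} with radii $R=(R_k)$ is
\begin{equation}\label{eq:scheme}
Y_0(x)=0,\qquad Y_{k+1}(x)=h_{R_k}\Big(Y_k(x)+\frac xn+U_k\Big)-U_k,\qquad x\in\R .
\end{equation}
The function $N(x)=Y_n(x)-Y_n(0)$ is integer valued, non-decreasing and right-continuous. It is therefore the counting function of a point process, which we denote by $\Xi[R]$.

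By \eqref{eq:fourier}, $\E Y_k(x)=kx/n$, so the intensity is one. Replacing $x$ by $x+c$ amounts to replacing $U_k$ by $U_k+(k+1)c/n$ and adding $kc/n$ to $Y_k$. Hence $\Xi[R]$ is stationary.

Item $(a)$ below is the Pr\"ufer representation used in \cite{KS}.

\begin{Lemma}\label{lem:repr}
$(a)$ If $\alpha_k=R_ke^{2\pi iU_k}$ is admissible, then $\Xi[R]=\Xi(\alpha)$.

\noindent$(b)$ If $R_k=0$ for $k\le n-2$, then $\Xi[R]$ is the clock process. If $R_k=1$ for all $k$, then $\Xi[R]$ has the law of $\Xi_{n,0}$.
\end{Lemma}

\noindent{\bf Proof.} $(a)$ Let $z=e^{2\pi ix/n}$ and $B_k=z\Phi_k(z)/\Phi_k^*(z)$. By \eqref{eq:szego} and induction, for $k\le n-1$ one has $\Phi_k^*(z)\ne0$ and $|B_k|=1$. For $k\le n-2$,
\[
B_{k+1}=z\,\frac{B_k-\bar\alpha_k}{1-\alpha_kB_k}=zB_k\,\frac{\overline{1-\alpha_kB_k}}{1-\alpha_kB_k}.
\]
Thus $B_k=e^{2\pi i\psi_k(x)}$ with $\psi_k(x)=Y_k(x)+x/n$. Now $\Phi_n(z)=0$ if and only if $\alpha_{n-1}B_{n-1}=1$, that is, $\psi_{n-1}(x)+U_{n-1}\in\Z$. Since $\psi_{n-1}$ is continuous and strictly increasing, the number of solutions in $(x,x']$ is
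\[
\lfloor\psi_{n-1}(x')+U_{n-1}\rfloor-\lfloor\psi_{n-1}(x)+U_{n-1}\rfloor=Y_n(x')-Y_n(x).
\]

$(b)$ In the first case $N(x)=\lfloor x+U_{n-1}\rfloor$. In the second, $N(x)=\sum_{k}\lfloor x/n+U'_k\rfloor$ with $U_k'=\{Y_k(0)+U_k\}$. The $U'_k$ are independent and uniform, and each term counts the periodic copies of one uniform point. \hfill$\Box$

\subsection{Ordering of the schemes}
For $F\in\cS_m$, $r\in[0,1]$ and $y\in\R^m$, let
\[
T_rF(y)=\int_0^1F\big(h_r(y+u\mathbf 1)\big)\,du .
\]

\begin{Proposition}\label{prop:prop}
Let $F\in\cS_m$.

\noindent$(a)$ {\em Propagation}. $T_rF\in\cS_m$ for every $r\in[0,1]$.

\noindent$(b)$ {\em One-step comparison}. For every $y$, the map $r\mapsto T_rF(y)$ is non-decreasing on $[0,1]$.
\end{Proposition}

\noindent{\bf Proof.} $(a)$ Continuity follows from dominated convergence, since $h_r$ has countably many discontinuities and $|h_r(y)-y|\le1/2$. The integrand is $1$-periodic in $u$, because $h_r(\cdot+1)=h_r+1$ and $F$ is invariant under diagonal translations. Therefore $T_rF(y+c\mathbf 1)=T_rF(y)$. Finally, since $h_r$ is non-decreasing, the map $y\mapsto h_r(y+u\mathbf 1)$ commutes with $\vee$ and $\wedge$. The integrand is thus submodular in $y$ for each $u$, and so is $T_rF$.

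$(b)$ For $\zeta$ in the open unit disc, set
\[
g_j(\zeta)=y_j-\frac1\pi\operatorname{Im}\log(1-\zeta e^{2\pi iy_j}).
\]
Each $g_j$ is harmonic, and $g_j(re^{2\pi iu})=h_r(y_j+u)-u$. As $F$ is convex, $F(g_1,\dots,g_m)$ is subharmonic. By translation invariance of $F$, its mean over the circle of radius $r$ is $T_rF(y)$. These means are non-decreasing in $r\in[0,1)$. By dominated convergence they tend to $T_1F(y)$ as $r\uparrow1$. \hfill$\Box$

\begin{Remark}
For $F(y)=f(y_2-y_1)$ with $f$ smooth and $r<1$, the second derivative of $T_rF$ with respect to $\delta=y_2-y_1$ is
\[
\int_0^1f''\big(h_r(u+\delta)-h_r(u)\big)\,h_r'(u+\delta)\,h_r'(u)\,du .
\]
The term containing $f'h_r''$, which has no sign, has been removed by an integration by parts in $u$. This is the counterpart of the main computation in \cite{JP}.
\end{Remark}

\begin{Proposition}\label{prop:comp}
If $R_k\preceq_{st}R'_k$ for every $k$, then $\Xi[R]\preceq\Xi[R']$.
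\end{Proposition}

\noindent{\bf Proof.} Fix $x\in\R^m$ and $F\in\cS_m$. For continuous translation invariant $G$, set
\[
P_kG(y)=\E\,(T_{R_k}G)(y+x/n),
\]
and define $P'_k$ in the same way from $R'_k$. Let $V_n=V'_n=F$, $V_k=P_kV_{k+1}$ and $V'_k=P'_kV'_{k+1}$.

The cone $\cS_m$ is stable under translations of the argument and under locally bounded mixtures. Hence Proposition~\ref{prop:prop}$(a)$ gives $V_k,V'_k\in\cS_m$ for all $k$. By independence of the steps and translation invariance,
\[
\E F(N(x))=\E F(Y_n(x))=V_0(0),
\]
and likewise for the second scheme.

Assume that $V_{k+1}\le V'_{k+1}$. Proposition~\ref{prop:prop}$(b)$ with $R_k\preceq_{st}R'_k$, and then the positivity of $P'_k$, yield
\[
V_k=P_kV_{k+1}\le P'_kV_{k+1}\le P'_kV'_{k+1}=V'_k .
\]
By backward induction, $V_0(0)\le V'_0(0)$. \hfill$\Box$

\subsection{The chain associated with one interval}
Fix $L>0$ and let $D_k=Y_k(L)-Y_k(0)$, so that $D_0=0$ and $D_n=N(L)$. With $U'_k=\{Y_k(0)+U_k\}$,
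\begin{equation}\label{eq:chain}
D_{k+1}=\gamma_k(D_k+L/n),\qquad \gamma_k(\delta)=h_{R_k}(\delta+U'_k)-h_{R_k}(U'_k).
\end{equation}
The variable $U'_k$ is uniform and independent of $R_k$ and of the earlier steps. The maps $\gamma_k$ are therefore independent. They are non-decreasing and fix the integers. If $R_k=0$, then $\gamma_k$ is the identity. If $R_k=1$, then $\gamma_k(\delta)=\lfloor\delta+U'_k\rfloor$, which we call a \emph{rounding}.

\begin{Lemma}\label{lem:step}
For $\delta,\delta'\in\R$, one has $\E\gamma_k(\delta)=\delta$, $\E|\gamma_k(\delta)-\gamma_k(\delta')|=|\delta-\delta'|$, and
\begin{equation}\label{eq:var}
2\,q(\delta)^2\,\E R_k^2\le\Var\gamma_k(\delta)\le q(\delta)\,\E R_k^2 .
\end{equation}
\end{Lemma}

\noindent{\bf Proof.} The first identity follows from \eqref{eq:fourier}, and the second from the first by monotonicity. By \eqref{eq:fourier} and Parseval's identity,
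\[
\Var\gamma_k(\delta)=\frac2{\pi^2}\sum_{j\ge1}\E R_k^{2j}\,\frac{\sin^2(\pi j\delta)}{j^2}.
\]
When $R_k=1$ this is the variance of a rounding, namely $q(\delta)$. The upper bound then follows from $R_k^{2j}\le R_k^2$. For the lower bound, keep the term $j=1$ and use $|\sin\pi\delta|\ge\pi q(\delta)$. \hfill$\Box$

\medskip
Consequently $D_k-kL/n$ is a martingale, and
\begin{equation}\label{eq:vL}
2\sum_{k=0}^{n-1}\E R_k^2\;\E\,q(D_k+L/n)^2\le v(L)\le\sum_{k=0}^{n-1}\E R_k^2\;\E\,q(D_k+L/n).
\end{equation}
The next lemma says that many steps without drift act almost as a rounding.

\begin{Lemma}\label{lem:window}
Let $J$ be an interval of indices with $s=\sum_{k\in J}\E R_k^2>0$. Let $M$ be the result of applying the maps $\gamma_k$, $k\in J$, successively to $\delta\in[j,j+1]$, where $j\in\Z$. Then
\[
M\in[j,j+1],\qquad\E M=\delta,\qquad\E q(M)\le(8s)^{-1/2}.
\]
\end{Lemma}

\noindent{\bf Proof.} The successive values $M_k$ form a martingale. It stays in $[j,j+1]$ because the maps are non-decreasing and fix the integers. On that interval $q$ is concave, so $\E q(M_k)\ge\E q(M)$. By \eqref{eq:var},
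\[
\frac14\ge\Var M\ge2\sum_{k\in J}\E R_k^2\;\E\,q(M_k)^2\ge2s\,\big(\E q(M)\big)^2 .
\]
This gives the last bound. \hfill$\Box$

\section{Proofs of the main results}\label{sec:proofs}

\noindent{\bf Proof of Theorem~\ref{thm:cmv}.} Combine Lemma~\ref{lem:repr} with Proposition~\ref{prop:comp}. \hfill$\Box$

\medskip
In particular, $N(L)$ is always dominated in the convex order by the count for $\Xi_{n,0}$, which is binomial with mean $L$ when $L\le n$. All moments of $N(L)$ are therefore bounded uniformly in $n\ge L$ and in the radii. We use this uniform integrability below.

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:beta}.} The right-hand side of \eqref{eq:KN} is non-increasing in $\beta$. The statement for finite $n$, including $\beta=0$ and $\beta'=\infty$, follows from Theorems~\ref{thm:known}$(a)$ and~\ref{thm:cmv}.

Since $\Sine_\beta$ is stationary, it almost surely has no point at $0,x_1,\dots,x_m$. By Theorem~\ref{thm:known}$(b)$, the vector $N(x)$ then converges in law as $n\to\infty$. By uniform integrability, the inequality passes to the limit for Lipschitz $F\in\cS_m$. It extends to all of $\cS_m$ by Proposition~\ref{prop:basic}$(b)$ and monotone convergence. \hfill$\Box$

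\medskip
\noindent{\bf Proof of Corollary~\ref{cor:beta}.} $(a)$ Use Proposition~\ref{prop:basic}$(c)$ with $x=(0,L)$, and note that $\mathbf 1_{\{N(L)=0\}}=(1-N(L))^+$.

\smallskip
$(b)$ The variable $(N(t)-k)^+$ counts the points of $(0,t]$ whose $k$-th right neighbour also lies in $(0,t]$. Campbell's formula gives the Palm--Khinchin identity $\E(N(t)-k)^+=\E(t-S_k)^+$. Equivalently,
\[
\E(S_k\wedge t)=k-\E(k-N(t))^+ .
\]
By comparison with $\beta=0$, the last expectation tends to $0$ as $t\to\infty$. Hence $\E S_k=k$ and
\begin{equation}\label{eq:palm}
\E(S_k-t)^+=\E(k-N(t))^+,\qquad t\ge0 .
\end{equation}
The means agree, and by $(a)$ the stop-loss transforms \eqref{eq:palm} are non-increasing in $\beta$. This is the convex order.

\smallskip
$(c)$ The mean energy equals $n\sum_{k=1}^{n-1}\E\,w(2\pi S_k/n)$, so $(b)$ applies. The discrepancy is the oscillation of $N(x)-x$ over $[0,n]$. By right-continuity, it is the increasing limit of the oscillations over the dyadic subdivisions of $[0,n]$. We conclude by Proposition~\ref{prop:basic}$(c)$ and monotone convergence.

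\smallskip
$(d)$ Let $0<\beta<\beta'<\infty$. We have
\[
\E N(L)^2=L+2\sum_{k\ge1}\E(N(L)-k)^+,
\]
and each term is ordered by $(a)$. If the two variances were equal, all these terms would agree. Then $N^\beta(L)$ and $N^{\beta'}(L)$ would have the same law, contradicting the first estimate of Theorem~\ref{thm:known}$(c)$.

Next, \eqref{eq:palm} gives $\E S_1^2=2\int_0^\infty\P(N(t)=0)\,dt$. The two integrands are ordered, and they are bounded by $e^{-t}$ by comparison with $\beta=0$. They differ for all large $t$ by the second estimate of Theorem~\ref{thm:known}$(c)$. \hfill$\Box$

\medskip
\noindent{\bf Proof of Proposition~\ref{prop:two}.} For $\beta=0$ the count is binomial with mean $2\varepsilon$, so its variance is at most $2\varepsilon$. For $\beta=\infty$ it is twice a Bernoulli variable with mean $\varepsilon$, so its variance is $4\varepsilon(1-\varepsilon)>2\varepsilon$. The count is bounded by $n$. Its law is continuous at $\beta=0$ by \eqref{eq:cbe}, and at $\beta=\infty$ because the coefficients \eqref{eq:KN} tend to $0$ in probability. It suffices to take $\beta$ small and $\beta'$ large. \hfill$\Box$

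\medskip
\noindent{\bf Proof of Theorem~\ref{thm:crit}.} Let $N_n$ and $v_n$ be the counting function and the number variance of $\Xi(\alpha^n)$.

\smallskip
\noindent{\sc Step 1} ({\em Reduction to the number variance}). The clock process has number variance $q(L)$, and that of $\Xi_{n,0}$ tends to $L$. Theorem~\ref{thm:cmv} and \eqref{eq:newman} give two implications:
\begin{itemize}
\item if $v_n(L)\to L$ for all $L>0$, the vectors $N_n(x)$ converge in law to those of the Poisson process;
\item if $v_n(L)\to q(L)$ for all $L>0$, they converge in law to those of the clock process.
\end{itemize}
In each case the point processes converge in law. The converse implications hold by uniform integrability. Moreover, Theorem~\ref{thm:cmv} gives $q(L)\le v_n(L)\le L$ for $n\ge L$.

\smallskip
\noindent{\sc Step 2} ({\em Sufficiency in $(a)$}). Fix $L>0$, a convex $1$-Lipschitz function $f$, an integer $K>L$ and $0<\varepsilon<1/K$. Consider the windows
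\[
J_l=\{k:(l/K-\varepsilon)n\le k<ln/K\},\qquad l=1,\dots,K .
\]
For large $n$, the last one contains $n-1$. By assumption,
\[
\sigma_n=\min_l\sum_{k\in J_l}\E|\alpha_k^n|^2\to\infty .
\]
We modify the chain \eqref{eq:chain} three times.

First, set the radii to $0$ outside the windows. By Proposition~\ref{prop:comp}, this does not increase $\E f(D_n)$.

Second, delete the drift $L/n$ at the steps that belong to the windows. The maps $\gamma_k$ preserve $L^1$-distances by Lemma~\ref{lem:step}. Hence $D_n$ changes by at most $LK(\varepsilon+1/n)$ in $L^1$.

Third, insert an independent rounding after each window. Rounding a number $\delta$ moves it by $2q(\delta)$ on average. By Lemmas~\ref{lem:step} and~\ref{lem:window}, $D_n$ changes by at most $2K(8\sigma_n)^{-1/2}$ in $L^1$.

The resulting chain enters $J_l$ at a point $j+p_l$, where $j$ is an integer and $p_l$ is the deterministic drift accumulated since the previous window. As $n\to\infty$, $p_l\to L(1/K-\varepsilon)<1$. After the window and the rounding, the chain lies in $\{j,j+1\}$ and its conditional mean is $j+p_l$. Its final value is therefore a sum of independent Bernoulli variables with parameters $p_1,\dots,p_K$. It follows that
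\[
\liminf_n\E f(N_n(L))\ge\E f\big({\rm Bin}(K,L/K-L\varepsilon)\big)-LK\varepsilon .
\]
Let $\varepsilon\to0$ and then $K\to\infty$. The right-hand side tends to the mean of $f$ under the Poisson law with parameter $L$. Finally, let $f$ run through Lipschitz convex functions increasing to $\delta\mapsto\delta^2$, which is allowed by homogeneity. We obtain $\liminf_nv_n(L)\ge L$, and Step~1 concludes.

\smallskip
\noindent{\sc Step 3} ({\em An upper bound}). Let $0<a<b<1$ and $J=\{k:an\le k<bn\}$. Set the radii to $1$ outside $J$. By Proposition~\ref{prop:comp}, this does not decrease the number variance. We apply the upper bound in \eqref{eq:vL} to this scheme, for large $n$.

The steps in $J$ contribute at most $s_n(a,b)/4$. Let $k_*$ be the first index after $J$. At every other index outside $J$, $D_k$ is an integer, so the contribution is $q(L/n)\le L/n$.

At $k_*$, the variable $D_{k_*}+L/n$ is the sum of an integer, of $(|J|+1)L/n$, and of a centred variable with variance at most $s_n(a,b)/4$. The function $q$ is $1$-periodic, $1$-Lipschitz and bounded by $1/4$. Therefore
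\begin{equation}\label{eq:upper}
v_n(L)\le(1-b+a)L+\frac{s_n(a,b)}4+\min\Big(\frac14,\ q\big((b-a)L\big)+\frac{\sqrt{s_n(a,b)}}2\Big)+o(1).
\end{equation}

\smallskip
\noindent{\sc Step 4} ({\em Necessity in $(a)$}). Suppose that $s_n(a,b)\le C$ along a subsequence. Along that subsequence, \eqref{eq:upper} gives
\[
\limsup v_n(L)\le L-(b-a)L+\frac{C+1}4 .
\]
This is less than $L$ when $L$ is large. By Step~1, the limit cannot be Poisson.

\smallskip
\noindent{\sc Step 5} ({\em Proof of $(b)$}). Suppose that $s_n(a,b)\to0$ for all $0<a<b<1$. Taking $(a,b)=(\varepsilon,1-\varepsilon)$ in \eqref{eq:upper} gives $\limsup_nv_n(L)\le q(L)+4\varepsilon L$. Since $\varepsilon$ is arbitrary, Step~1 yields the clock limit.

Conversely, suppose that the limit is the clock process. Then $v_n(1)\to q(1)=0$. For $L=1$, the martingale property gives
\[
\max_k\E(D_k-k/n)^2\le v_n(1)\to0 .
\]
Fix $0<a<b<1$. Since $q$ is Lipschitz and positive on $[a,b]$, there is $c>0$ such that $\E\,q(D_k+1/n)^2\ge c$ for all large $n$ and all $an\le k<bn$. The lower bound in \eqref{eq:vL} then gives $2c\,s_n(a,b)\le v_n(1)\to0$. \hfill$\Box$

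\medskip
\noindent{\bf Proof of Corollary~\ref{cor:crit}.} Item $(a)$ follows directly from Theorem~\ref{thm:crit}$(a)$. For $(b)$, \eqref{eq:KN} gives $\E|\alpha_k^n|^2=(1+\beta_n(n-k-1)/2)^{-1}$. Thus $s_n(a,b)$ is of order $(\beta_n+1/n)^{-1}$, with constants depending only on $a$ and $b$. \hfill$\Box$

\small
\begin{thebibliography}{99}
\bibitem{AD} R. Allez and L. Dumaz. From sine kernel to Poisson statistics. {\em Electron. J. Probab.} 19, 2014.
\bibitem{BLU} J. Backhoff, A. Ley and C. Unterberger. On propagation of (strong-)convexity by real martingale diffusions. arXiv:2612.05905, 2026.
\bibitem{Bas} J. Baslingker. Stochastic domination in beta ensembles. arXiv preprint.
\bibitem{BGP} F. Benaych-Georges and S. P\'ech\'e. Poisson statistics for matrix ensembles at large temperature. {\em J. Stat. Phys.} 161, 2015.
\bibitem{Dyson} F. J. Dyson. Statistical theory of the energy levels of complex systems I--III. {\em J. Math. Phys.} 3, 1962.
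\bibitem{EKJS} N. El Karoui, M. Jeanblanc-Picqu\'e and S. E. Shreve. Robustness of the Black and Scholes formula. {\em Math. Finance} 8, 1998.
\bibitem{Gun} J. Gunson. Proof of a conjecture by Dyson in the statistical theory of energy levels. {\em J. Math. Phys.} 3, 1962.
\bibitem{Hajek} B. Hajek. Mean stochastic comparison of diffusions. {\em Z. Wahrsch. Verw. Gebiete} 68, 1985.
\bibitem{HV} D. Holcomb and B. Valk\'o. Overcrowding asymptotics for the $\Sine_\beta$ process. {\em Ann. Inst. Henri Poincar\'e Probab. Stat.} 53, 2017.
\bibitem{JP} B. Jourdain and G. Pag\`es. Convex ordering of solutions to one-dimensional SDEs. arXiv preprint, December 2023.
\bibitem{KN} R. Killip and I. Nenciu. Matrix models for circular ensembles. {\em Int. Math. Res. Not.}, 2004.
\bibitem{KS} R. Killip and M. Stoiciu. Eigenvalue statistics for CMV matrices: from Poisson to clock via random matrix ensembles. {\em Duke Math. J.} 146, 2009.
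\bibitem{Mur} K. Murota. {\em Discrete Convex Analysis}. SIAM, 2003.
\bibitem{NV} J. Najnudel and B. Vir\'ag. Uniform point variance bounds in classical beta ensembles. {\em Random Matrices Theory Appl.} 10, 2021.
\bibitem{Nak} F. Nakano. Level statistics for one-dimensional Schr\"odinger operators and Gaussian beta ensemble. {\em J. Stat. Phys.} 156, 2014.
\bibitem{New} C. M. Newman. Normal fluctuations and the FKG inequalities. {\em Comm. Math. Phys.} 74, 1980.
\bibitem{Ped} V. Pedreira. Stochastic ordering of the Tracy--Widom $\beta$ distributions. 2022.
\bibitem{Sto} M. Stoiciu. The statistical distribution of the zeros of random paraorthogonal polynomials on the unit circle. {\em J. Approx. Theory} 139, 2006.
\bibitem{Top} D. M. Topkis. Minimizing a submodular function on a lattice. {\em Oper. Res.} 26, 1978.
\bibitem{VV09} B. Valk\'o and B. Vir\'ag. Continuum limits of random matrices and the Brownian carousel. {\em Invent. Math.} 177, 2009.
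\bibitem{VV10} B. Valk\'o and B. Vir\'ag. Large gaps between random eigenvalues. {\em Ann. Probab.} 38, 2010.
\bibitem{VV17} B. Valk\'o and B. Vir\'ag. The $\Sine_\beta$ operator. {\em Invent. Math.} 209, 2017.
\end{thebibliography}

\normalsize
\appendix
\section{Proof of Proposition~\ref{prop:basic}}
$(a)$ Convolution with a compactly supported mollifier preserves $\cS_m$, so we may assume that $F$ is smooth. Translation invariance gives $\sum_j\partial_{ij}F=0$ for each $i$. Hence, for $\xi\in\R^m$,
\[
\sum_{i,j}\partial_{ij}F\,\xi_i\xi_j=-\sum_{i<j}\partial_{ij}F\,(\xi_i-\xi_j)^2\ge0 .
\]

$(b)$ Set $F_K(y)=\inf_z\big\{F(z)+K\sum_i|y_i-z_i|\big\}$. Since $F$ is convex and finite, $F_K$ is finite and Lipschitz for large $K$, and it increases to $F$. It is invariant under diagonal translations. Given competitors $z,z'$ for $y,y'$, use $z\vee z'$ and $z\wedge z'$ as competitors for $y\vee y'$ and $y\wedge y'$. Submodularity of $F_K$ then follows from that of $F$ and from the inequality
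\[
|a\vee a'-b\vee b'|+|a\wedge a'-b\wedge b'|\le|a-b|+|a'-b'| .
\]

$(c)$ The first claim follows by smoothing $f$. For the second we may take $x=0$. Put $O(y)=\max_iy_i-\min_iy_i$. The functions $\max$ and $-\min$ are submodular, so
\[
O(y\vee y')+O(y\wedge y')\le O(y)+O(y').
\]
If $\max y\ge\max y'$, then $O(y\vee y')\le O(y)$. If $\min y\le\min y'$, then $O(y\wedge y')\le O(y)$. By symmetry, both terms on the left are at most $O(y)\vee O(y')$. The pair on the left is thus weakly majorized by the pair on the right, and the inequality is preserved by every non-decreasing convex $f$.

$(d)$ Choose $\varphi\in\R$ so that the left-hand side of \eqref{eq:newman} equals $\E G(N(x))-\E G(N'(x))$, where $G(y)=\cos(t\cdot y+\varphi)$. The function
\[
F(y)=G(y)+\frac12\sum_{j<l}|t_jt_l|(y_j-y_l)^2
\]
is invariant under diagonal translations. For $j\ne l$ it satisfies $\partial_{jl}F=-t_jt_lG-|t_jt_l|\le0$, so $F\in\cS_m$. Since both processes are stationary with intensity one, the inequality $\E F(N(x))\le\E F(N'(x))$ is exactly \eqref{eq:newman}. \hfill$\Box$

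\end{document}
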